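\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\rW{\mathrm{W}}
\newcommand\rH{\mathrm{H}}
\newcommand\Br{\operatorname{Br}}
\newcommand\CH{\operatorname{CH}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\ed{\operatorname{ed}}
\newcommand\trdeg{\operatorname{tr\,deg}}
\newcommand\Spin{\mathbf{Spin}}
\newcommand\SO{\mathbf{SO}}
\newcommand\qf[1]{\langle #1\rangle}
\newcommand\pf[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Splitting fields and Pfister numbers]
{Splitting fields, Clifford invariants,\\ and Pfister numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the exponential lower bound of Brosnan,
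Reichstein and Vistoli on the $3$-Pfister number. It uses a parity
count on a Severi--Brauer variety in place of the theory of
essential dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $\ne 2$, with Witt ring $\rW(K)$
and fundamental ideal $I(K)$. All quadratic forms below are
non-degenerate, and we use the same symbol for a form and its Witt
class. The group $I^3(K)$ is generated by $3$-fold Pfister forms.
Brosnan, Reichstein and Vistoli discovered that the number of
generators needed to express an $n$-dimensional form can be
exponential in $n$. The purpose of this note is to give a simpler proof
of their result \cite[Theorem 1.1]{brv}.

\begin{theorem}\label{t.main}
For every field $k$ of characteristic $\ne 2$ and every even $n\ge 2$
there exist an extension $K/k$ and a form $q\in I^3(K)$ of dimension
$n$ such that the following holds. If $L/K$ is a finite extension of
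odd degree and $q_L$ is Witt equivalent to a sum of $r$ three-fold
Pfister forms over $L$, then
\[ r\ \ge\ \frac{2^{(n+4)/4}-n-2}{7}\,. \]
\end{theorem}

We start from a form over a field $F$ whose Clifford invariant is a
division algebra $A$ of degree $2^{(n-2)/2}$, and take $K$ to be the
generic splitting field of $A$. An expression of $q_L$ by $r$ Pfister
forms is already valid over a subfield $E\subseteq L$ of transcendence
degree at most about $(n+7r)^2/8$ over $F$, and $E$ must split $A$.
But a splitting field of $A$ inside $L$ has transcendence degree at
least $\deg A-1$. This last fact is a theorem of Karpenko, and we prove
it in full in Section~\ref{s.split}.

The simplification comes from counting parameters over $F$ rather than
over $k$. The form itself then never has to be descended, so that
spinor groups, finite $2$-groups, gerbes and essential dimension all
drop out of the argument. Remarks~\ref{r.karpenko}
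and~\ref{r.compare} say what is taken from earlier work. An appendix,
which is not used in the proof of Theorem~\ref{t.main}, recovers the
lower bounds of \cite{brv} on the essential dimension of $\Spin_n$.

\section{Severi--Brauer varieties}\label{s.sb}

Let $A$ be a central division algebra of degree $d$ over a field $F$,
and let $X$ be its Severi--Brauer variety. This is a smooth projective
$F$-variety which becomes isomorphic to $\mathbb{P}^{d-1}$ over an
algebraic closure $\overline F$. For a field extension $E/F$, we have
$X(E)\neq\emptyset$ if and only if $E$ splits $A$; see
\cite[Chapter 5]{gs}. In particular, $F(X)$ splits $A$.

\begin{lemma}\label{l.points}
The degree of every zero-cycle on $X$ is divisible by $d$.
\end{lemma}

\begin{proof}
If $E$ is the residue field of a closed point, then
$A_E\simeq \mathrm{M}_d(E)$, so $E^d$ is a vector space over $A$.
Hence $d^2=\dim_F A$ divides $d\,[E:F]$.
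\end{proof}

We will use products, pull-backs and push-forwards in the Chow rings
of smooth projective varieties \cite{fulton}. They commute with
extension of the base field. Over $\overline F$ the Chow ring of
$X\times X$ is $\ZZ[h_1,h_2]/(h_1^d,h_2^d)$, where $h_j$ is the
hyperplane class of the $j$th factor. Thus a class
$\alpha\in\CH^{d-1}(X\times X)$ has $d$ integer \emph{coefficients}
$a_0,\dots,a_{d-1}$, defined by
\[ \alpha_{\overline F}=\sum_{i=0}^{d-1}a_i\,h_1^{i}h_2^{d-1-i}. \]
Its push-forwards under the two projections are
\begin{equation}\label{e.push}
p_{1*}\alpha=a_0[X],\qquad p_{2*}\alpha=a_{d-1}[X].
\end{equation}

\begin{lemma}\label{l.powers}
For every such $\alpha$ and every $t\ge1$, the sum
$a_0^t+\dots+a_{d-1}^t$ is divisible by $d$.
\end{lemma}

\begin{proof}
The pull-back of $\alpha$ to the diagonal is a zero-cycle class on $X$
of degree $\sum a_i$. So the case $t=1$ follows from
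Lemma~\ref{l.points}.

If $\beta\in\CH^{d-1}(X\times X)$ has coefficients $b_i$, then the
composition $p_{13*}(p_{12}^*\alpha\cdot p_{23}^*\beta)$ has
coefficients $a_ib_i$. Indeed, $p_{13*}$ extracts the coefficient of
$h_2^{d-1}$ in
$\sum_{i,j}a_ib_j\,h_1^ih_2^{d-1-i+j}h_3^{d-1-j}$.
Now apply the case $t=1$ to the composition of $t$ copies of $\alpha$.
\end{proof}

\section{Splitting fields of division algebras}\label{s.split}

We keep the notation of Section~\ref{s.sb}. The exponential growth in
Theorem~\ref{t.main} comes from the following statement.

\begin{theorem}[Karpenko]\label{t.split}
Suppose that $d$ is a power of $2$. Let $L/F(X)$ be a finite extension
of odd degree, and let $F\subseteq E\subseteq L$ be a field which
splits $A$. Then $\trdeg_F E\ge d-1$.
\end{theorem}

\begin{proof}
Let $x\in X(L)$ be given by the generic point of $X$, and choose
$y\in X(E)\subseteq X(L)$. Let $\Gamma$ be the closure of the image of
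$(x,y)\colon\Spec L\to X\times X$. The first projection gives
inclusions $F(X)\subseteq F(\Gamma)\subseteq L$, so $\dim\Gamma=d-1$.
Let $a_0,\dots,a_{d-1}$ be the coefficients of $[\Gamma]$. By
\eqref{e.push}, $a_0=[F(\Gamma):F(X)]$ is odd.

Since $d$ is a power of $2$, we have $a^d\equiv1\pmod d$ for odd $a$
and $a^d\equiv0\pmod d$ for even $a$. Lemma~\ref{l.powers} with $t=d$
therefore says that the number of odd coefficients is a multiple of
$d$. This number is not zero, so all $d$ coefficients are odd.

In particular $a_{d-1}\ne0$, and by \eqref{e.push} the second
projection $\Gamma\to X$ is dominant. Thus $y\colon\Spec E\to X$ maps
to the generic point, and $\trdeg_FE\ge\dim X=d-1$.
\end{proof}

\begin{remark}\label{r.karpenko}
Theorem~\ref{t.split} says that $X$ is $2$-incompressible. Karpenko's
original proof \cite{k-anis} relied on Quillen's computation of the
$K$-theory of $X$. He later found a much simpler one, by bounding the
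rank of a summand of the motive of $X$
\cite[Lemma 2.21 and Corollary 2.22]{k-upper}. The idea of taking a
power of a correspondence and restricting it to the diagonal comes from
there. We have only removed the motives and projectors, by computing
directly with the integers $a_i$.
\end{remark}

\section{Clifford invariants}\label{s.clifford}

In this section $k$ is a field of characteristic $\ne2$ containing
$\sqrt{-1}$. Over any extension $E/k$ the forms $\qf{a,a}$ are
hyperbolic, so $2=0$ in $\rW(E)$ and signs may be ignored. We write
$\pf{a_1,\dots,a_j}=\qf{1,a_1}\otimes\dots\otimes\qf{1,a_j}$.

The Clifford invariant is a homomorphism $c\colon I^2(E)\to\Br(E)$,
compatible with field extensions, which takes $\pf{a,b}$ to the class
of the quaternion algebra $(a,b)$. For $q\in I^2(E)$ one has
\begin{equation}\label{e.I3}
q\in I^3(E)\iff c(q)=0 .
\end{equation}
The forward implication is elementary \cite[Chapter V]{lam}, and the
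converse is Merkurjev's theorem \cite{merkurjev}. This description of
$I^3$ is also assumed in \cite{brv}. We need the converse only to see
that our example lies in $I^3$, and not for the bound on $r$.

The following example is standard.

\begin{proposition}\label{p.example}
Let $m\ge0$ and $F=k(x_1,y_1,\dots,x_m,y_m)$, where the $x_i$ and $y_i$
are independent variables.

\smallskip
\textup{(a)} $A=(x_1,y_1)\otimes_F\dots\otimes_F(x_m,y_m)$ is a
division algebra of degree $2^m$.

\smallskip
\textup{(b)} There is a form $q\in I^2(F)$ of dimension $2m+2$ with
$c(q)=[A]$.
\end{proposition}

\begin{proof}
(a) The usual generators $u_i,v_i$ of $A$ satisfy $u_i^2=x_i$ and
$v_i^2=y_i$, and any two of them commute up to sign. The monomials
$u_1^{e_1}v_1^{f_1}\cdots u_m^{e_m}v_m^{f_m}$ with $e_i,f_i\ge0$ are
linearly independent over $k$. Their $k$-span is a ring without zero
divisors, as one sees by multiplying lexicographically leading terms.
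Clearing denominators, we conclude that the finite-dimensional
$F$-algebra $A$ has no zero divisors.

(b) Define $\phi_0=\qf1$ and
$\phi_i=\qf{x_i,y_i}\oplus x_iy_i\,\phi_{i-1}$, and put
$q_i=\qf1\oplus\phi_i$. Then $\dim q_i=2i+2$. In $\rW(F)$ we have
$q_0=0$ and
\[ q_i=\pf{x_i,y_i}+\qf{x_iy_i}\,q_{i-1}. \]
Scaling an element of $I^2(F)$ does not change it modulo $I^3(F)$. By
induction, $q=q_m$ lies in $I^2(F)$ and is congruent to
$\sum_i\pf{x_i,y_i}$ modulo $I^3(F)$. Hence $c(q)=[A]$.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}

An extension of $k(\sqrt{-1})$ is also an extension of $k$, so we may
suppose that $\sqrt{-1}\in k$. Write $n=2m+2$ and take $F$, $A$ and $q$
from Proposition~\ref{p.example}. Let $X$ be the Severi--Brauer variety
of $A$ and put $K=F(X)$. Since $K$ splits $A$, we have $q_K\in I^3(K)$
by \eqref{e.I3}. We claim that $q_K$ is the required form.

Let $L/K$ be a finite extension of odd degree, and suppose that
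\begin{equation}\label{e.sum}
q=\sum_{i=1}^r\pf{a_i,b_i,c_i}
\end{equation}
in $\rW(L)$. Let $E_0\subseteq L$ be the field generated over $F$ by the
$3r$ elements $a_i,b_i,c_i$. Over $E_0$, take the orthogonal sum of $q$
and the $r$ Pfister forms, and cancel the leading entries $\qf1$ of
the Pfister forms in pairs. The result is a form $\psi$ of even
dimension
\[ 2s\le N:=n+7r+1, \]
and \eqref{e.sum} holds over an extension of $E_0$ exactly when $\psi$
is hyperbolic there.

The $E_0$-variety of $s$-dimensional totally isotropic subspaces of
$\psi$ has dimension $s(s-1)/2$, and it has an $L$-point. Let
$E\subseteq L$ be the residue field of the image of this point. Then
$\psi_E$ is hyperbolic, so \eqref{e.sum} holds in $\rW(E)$. Hence
$q_E\in I^3(E)$, and $E$ splits $A$. Theorem~\ref{t.split} now gives
\[ 2^m-1\ \le\ \trdeg_FE\ \le\ 3r+\frac{s(s-1)}2
   \ \le\ 3r+\frac{N(N-2)}8 . \]
Multiplying by $8$ and using $24r+8\le4N$, we obtain
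\[ 2^{(n+4)/2}=2^{m+3}\le N^2+2N<(N+1)^2=(7r+n+2)^2 . \]
Taking square roots completes the proof. \qed

\begin{remark}\label{r.compare}
The proof in \cite{brv} also rests ultimately on
Theorem~\ref{t.split}. From it one first computes the essential
dimension of gerbes, and then that of certain finite $2$-groups; see
\cite{brv-stacks,km}. One passes from such a group to $\Spin_n$, from
$\Spin_n$ to the functor of $n$-dimensional forms in $I^3$, and then
compares these functors for different $n$. Small values of $r$ are
excluded separately, by a bound of Chernousov and Serre. None of these
steps occurs above. We have kept two devices from
\cite[Section 5]{brv}: cancelling the entries $\qf1$, and using a
variety of isotropic subspaces to count the parameters in a Witt
equivalence. What appears to be new is the direct passage from
\eqref{e.sum} to a small splitting field of $A$.
\end{remark}

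\begin{remark}
The choice of $K$ matters. Over iterated Laurent series fields over
$\mathbb C$, Raczek \cite{raczek} showed that $n^2/8$ Pfister forms
always suffice. Huang, Ofek and Reichstein \cite{hor} recently proved a
lower bound of order $n^2/\log n$ for those fields.
\end{remark}

\appendix
\section{Essential dimension of spinor groups}

The same example yields the lower bounds of \cite[Section 3]{brv} for
the split group $\Spin_n$. For upper bounds and later refinements see
\cite{brv,cm}. The argument below adapts the treatment of gerbes in
\cite{brv-stacks,km}.

Recall that $\ed(G;2)$ is the least $e$ such that every $G$-torsor over
an extension of $k$ descends, after a finite extension of odd degree,
to a subfield of transcendence degree at most $e$ over $k$.

\begin{theorem}
Let $k$ be a field of characteristic $\ne2$ and let $n\ge3$. Put
$m=\lfloor(n-1)/2\rfloor$. Let $\rho=2$ if $4$ divides $n$, and
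$\rho=1$ otherwise. Then
\[ \ed(\Spin_n;2)\ge 2^m-1+\rho-\frac{n(n-1)}2 . \]
\end{theorem}

\begin{proof}
Enlarging $k$ does not increase the left side, so suppose that
$\sqrt{-1}\in k$. Take $F$, $A$ and $q=\qf1\oplus\phi_m$ from
Proposition~\ref{p.example}, and let $K=F(X)$ as before. The form $q$
(for $n$ even) or $\phi_m$ (for $n$ odd) defines an $\SO_n$-torsor
over $F$. The obstruction to lifting it to $\Spin_n$ is $c(q)=[A]$; see
\cite[\S31]{kmrt}.

Let $Z\simeq\mu_2^{\rho}$ be the kernel of $\Spin_n\to\SO_n$ if
$\rho=1$, and the center of $\Spin_n$ if $\rho=2$. Let $T$ be the
induced $(\Spin_n/Z)$-torsor over $F$. By a \emph{lifting} over $E/F$
we mean a $\Spin_n$-torsor $P$ over $E$ together with an isomorphism
$P/Z\simeq T_E$. A lifting exists if and only if $E$ splits $A$. (For
$\rho=2$, note that forms inducing the same $(\Spin_n/Z)$-torsor are
similar, and so have the same Clifford invariant.) In that case
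$\rH^1(E,Z)=(E^*/E^{*2})^\rho$ acts simply transitively on the
isomorphism classes of liftings, compatibly with field extensions.

Choose a lifting $P_0$ over $K$, and put
$P=(t_1,\dots,t_\rho)\cdot P_0$ over
$K'=K((t_1))\cdots((t_\rho))$. Let $L/K'$ be of odd degree, and suppose
that the torsor $P_L$ descends to a field $k\subseteq E_0\subseteq L$.
The isomorphism $P_L/Z\simeq T_L$ is then an $L$-point of a variety of
isomorphisms of dimension $n(n-1)/2$ over the compositum $FE_0$. So the
lifting $P_L$ descends to a lifting $Q$ over a field
$F\subseteq E\subseteq L$ with
\[ \trdeg_FE\le\trdeg_kE_0+\frac{n(n-1)}2 . \]
It remains to show that $\trdeg_FE\ge2^m-1+\rho$.

The field $K'$ has a henselian valuation $v$, trivial on $K$, with
value group $\ZZ^\rho$ and residue field $K$. Extend $v$ to an
algebraic closure of $L$. The ramification index and the residue degree
of $L/K'$ divide $[L:K']$, so both are odd. Since $X$ is projective and
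has an $E$-point, it has a point over the residue field $\kappa$ of
$E$. Theorem~\ref{t.split}, applied inside the residue field of $L$,
gives $\trdeg_F\kappa\ge2^m-1$.

Next take separable closures $F_s\subseteq K_s$ and a lifting $R$ over
$F_s$. We have $P_0\simeq R$ over $K_s$, and
$Q\simeq(w_1,\dots,w_\rho)\cdot R$ over $EF_s$ for some
$w_i\in(EF_s)^*$. Hence $t_i/w_i$ is a square in $LK_s$. Adjoining
elements that are separable algebraic over a trivially valued subfield
does not change the value group. Therefore
$v(t_i)\in v(E^*)+2v(L^*)$. The $v(t_i)$ generate a subgroup of odd
index in $v(L^*)\simeq\ZZ^\rho$. So $v(E^*)$ maps onto
$v(L^*)/2v(L^*)$, and is free abelian of rank $\rho$. By Abhyankar's
inequality \cite[\S3.4]{ep},
\[ \trdeg_FE\ \ge\ \trdeg_F\kappa+\rho\ \ge\ 2^m-1+\rho. \qedhere \]
\end{proof}

\begin{thebibliography}{KMRT98}

\bibitem[BRV07]{brv-stacks}
P.~Brosnan, Z.~Reichstein and A.~Vistoli,
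\emph{Essential dimension and algebraic stacks},
arXiv:math/0701903.

\bibitem[BRV10]{brv}
P.~Brosnan, Z.~Reichstein and A.~Vistoli,
\emph{Essential dimension, spinor groups, and quadratic forms},
Ann. of Math. (2) \textbf{171} (2010), 533--544.

\bibitem[CM14]{cm}
V.~Chernousov and A.~Merkurjev,
\emph{Essential dimension of spinor and Clifford groups},
Algebra Number Theory \textbf{8} (2014), 457--472.

\bibitem[EP05]{ep}
A.~J. Engler and A.~Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem[Ful98]{fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GS17]{gs}
P.~Gille and T.~Szamuely,
\emph{Central simple algebras and Galois cohomology}, 2nd ed.,
Cambridge University Press, 2017.

\bibitem[HOR26]{hor}
N.~Huang, D.~Ofek and Z.~Reichstein,
\emph{Quadratic forms and Reed--Muller codes}, arXiv:2611.39314.

\bibitem[Kar00]{k-anis}
N.~A. Karpenko, \emph{On anisotropy of orthogonal involutions},
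J. Ramanujan Math. Soc. \textbf{15} (2000), 1--22.

\bibitem[Kar13]{k-upper}
N.~A. Karpenko, \emph{Upper motives of algebraic groups and
incompressibility of Severi--Brauer varieties},
J. Reine Angew. Math. \textbf{677} (2013), 179--198.

\bibitem[KM08]{km}
N.~A. Karpenko and A.~S. Merkurjev,
\emph{Essential dimension of finite $p$-groups},
Invent. Math. \textbf{172} (2008), 491--508.

\bibitem[KMRT98]{kmrt}
M.-A. Knus, A.~Merkurjev, M.~Rost and J.-P. Tignol,
\emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem[Lam05]{lam}
T.~Y. Lam, \emph{Introduction to quadratic forms over fields},
Amer. Math. Soc., 2005.

\bibitem[Mer81]{merkurjev}
A.~S. Merkurjev, \emph{On the norm residue symbol of degree $2$},
Dokl. Akad. Nauk SSSR \textbf{261} (1981), 542--547.

\bibitem[Rac13]{raczek}
M.~Raczek, \emph{On the $3$-Pfister number of quadratic forms},
Comm. Algebra \textbf{41} (2013), 342--360.

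\end{thebibliography}

\end{document}
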